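\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\mean}{mean}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step} #1 (#2).}

\title[The $N$-clock model at positive temperature]{Interfaces and large-$N$ crossover in the $d$-dimensional\\ $N$-clock model at positive temperature}
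\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ordered phase of the $N$-clock model in dimension $d\geq3$. For fixed $N$ we show that the model has no regime in which its free energy behaves like that of the $XY$ model. At every temperature below the critical one the surface tension is positive and thick two-dimensional slabs are ordered. Except at countably many of these temperatures, the coarse grained free energy is finite exactly on partitions of finite perimeter into $N$ phases, and it is comparable to their perimeter. We then let $N\to+\infty$. Throughout the ordered phase of the $XY$ model, the surface tension is $\exp(-N^{d/(d-1)+o(1)})$. On a lattice of spacing $\e$, the crossover from interfaces to spin waves therefore takes place at $N=|\log\e|^{1-1/d+o(1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

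\section{Introduction}

The $N$-clock model is the nearest neighbors ferromagnet whose spins take values in the set $\cS_N$ of $N$-th roots of unity. For large $N$ this set almost fills the circle. A basic question is whether the system then behaves on large scales like the $XY$ model, whose magnetization turns smoothly, or like an Ising system with $N$ phases separated by walls. In two dimensions, Fr\"ohlich and Spencer~\cite{FS} proved that the first behavior occurs in an intermediate range of temperatures. At zero temperature the question was studied by Cicalese, Orlando, and Ruf~\cite{COR,COR1,COR2} by means of $\Gamma$-convergence.

In dimension $d\geq3$ the model is magnetized for inverse temperatures $\beta\geq\beta_0$, with $\beta_0$ independent of $N$~\cite{FSS}, whereas contour expansions require $\beta$ to be at least of order $N^2$. For the range in between, van Enter, K\"ulske, and Opoku~\cite{vEKO} and Maes and Shlosman~\cite{MS} conjectured a phase similar to that of the $XY$ model. Renormalization group arguments predict only a crossover~\cite{Osh}. A theorem of Pfister~\cite{Pf} excludes a continuum of translation invariant phases wherever the pressure is differentiable, but it gives no lower bound on the cost of passing from one phase to another.

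For the Ising model such bounds are known up to the critical point~\cite{LP,Pis,CP,Bod,Sev}. They have recently been extended to real-valued spins~\cite{GKPPS}; see also~\cite{DERST} for percolation. The coarse graining in these works rests on a random-cluster representation in which the clusters choose their phases independently, and this is not available for $N\geq5$. The closest result for a model with an approximate continuous symmetry is the theorem of G\"opfert and Mack~\cite{GM} on the three-dimensional integer-valued Gaussian field.

In this paper we prove that for $d\geq3$ walls have a positive cost in the whole ordered phase, for every $N$, and we find how this cost vanishes as $N\to+\infty$. We first recall the zero-temperature result. Throughout, $d\geq3$, $N\geq2$, $\theta_N:=2\pi/N$, and $\Omega\subset\R^d$ is a bounded, connected, open set with Lipschitz boundary. The energy of $u\colon\Omega\cap\e\Z^d\to\cS_N$ is
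\[
E^N_\e(u):=\e^d\sum|u(\e x)-u(\e y)|^2 ,
\]
with one term for each unordered pair of nearest neighbors $\e x,\e y\in\Omega$. We regard $u$ as constant on the cells of the lattice and extend it by zero to the rest of $\Omega$.

\begin{theorem}[{\cite[Theorem 1.2]{COR}}]\label{t.old}
As $\e\to0$, the functionals $\frac N{2\pi\e}E^N_\e$ $\Gamma$-converge in $L^1$ to
\[
E_N(u):=\frac{4\sin^2(\theta_N/2)}{\theta_N^2}\int_{\Omega\cap J_u}\mathrm d_{\mathbb S^1}(u^-,u^+)\,|\nu_u|_1\,\mathrm d\mathcal H^{d-1},\qquad u\in BV(\Omega;\cS_N).
\]
In particular, each such $u$ is the $L^1$-limit of spin fields $u_\e$ with $\frac N{2\pi\e}E^N_\e(u_\e)\to E_N(u)$.
\end{theorem}

Here $J_u$ is the jump set, $\nu_u$ is its normal, and $\mathrm d_{\mathbb S^1}$ is the geodesic distance.

At inverse temperature $\beta$ the spin field has the law $\PP_\e(u)\propto\exp(-\frac\beta2\e^{-d}E^N_\e(u))$. We view $\PP_\e$ as a measure on the unit ball $\mathcal X$ of $L^\infty(\Omega;\C)$, which is compact in the weak$^*$ topology. The analogues of the lower and upper $\Gamma$-limits are the rate functions
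\[
I'(v):=\sup_U\liminf_{\e\to0}\big(-\e^{d-1}\log\PP_\e(U)\big),\qquad
I''(v):=\sup_U\limsup_{\e\to0}\big(-\e^{d-1}\log\PP_\e(U)\big),
\]
where $U$ runs over the open neighborhoods of $v\in\mathcal X$. Let $m=m_N(\beta)$ be the spontaneous magnetization (see Subsection~\ref{s.known}) and let $\beta_c(N):=\inf\{\beta:m_N(\beta)>0\}$. We call $\beta>\beta_c(N)$ \emph{regular} if the pressure is differentiable at $\beta$ and $m_N$ is continuous at $\beta$. By convexity and monotonicity, all but countably many $\beta>\beta_c(N)$ are regular.

\begin{theorem}[Fixed $N$, $\e\to0$]\label{t.eps}
Let $\beta>\beta_c(N)$ be regular. There exists $c=c(d,N,\beta)>0$ with the following properties.
\begin{itemize}[leftmargin=*]
\item[i)] (Rigidity) If $I'(v)<+\infty$, then $v=mu$ for some $u\in BV(\Omega;\cS_N)$.
\item[ii)] (Lower bound) $I'(mu)\geq c\,E_N(u)$ for every $u\in BV(\Omega;\cS_N)$.
\item[iii)] (Upper bound) $I''(mu)\leq\frac{\pi\beta}N E_N(u)$ for every $u\in BV(\Omega;\cS_N)$.
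\end{itemize}
\end{theorem}

The estimates behind this theorem have two consequences which hold without exceptional temperatures. Write the spins on $\Z^d$ as $\sigma_x=\exp(\iota\f_x)$, with $\f_x\in\T_N:=\theta_N\Z/2\pi\Z$, and put $\Lambda_R:=\{-R,\dots,R\}^d$. For $a\in\T_N$ let
\[
Z^a_R:=\sum_\f\exp\Big(\beta\sum_{xy}\cos(\f_x-\f_y)\Big),\qquad F_{N,R}(a):=\log\frac{Z^0_R}{Z^a_R}.
\]
The inner sum runs over the edges that meet $\Lambda_R$. Outside $\Lambda_R$ we prescribe $\f_x=a$ if $x_d>0$ and $\f_x=0$ if $x_d\leq0$.

\begin{theorem}[Surface tension and slabs]\label{t.slab}
Let $\beta>\beta_c(N)$.
\begin{itemize}[leftmargin=*]
\item[i)] (Surface tension) $\liminf_{R\to+\infty}R^{1-d}F_{N,R}(a)>0$ for every $a\in\T_N\setminus\{0\}$.
\item[ii)] (Order in slabs) There are $T\in\mathbb N$ and $c>0$ such that, for every $n$, the model with free boundary conditions on $S_n:=\{-n,\dots,n\}^2\times\{-T,\dots,T\}^{d-2}$ satisfies $\la\cos(\f_x-\f_y)\ra\geq c$ for all $x,y\in S_n$.
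\end{itemize}
\end{theorem}

Both statements fail for the $XY$ model at every temperature. There a spin wave joins the two boundary values at a cost $O(R^{d-2}\log R)$, and the Mermin--Wagner theorem applies to slabs. Our interest is in $N\geq5$, where to our knowledge only the perturbative regime was understood, but the proofs do not distinguish the smaller values of $N$.

Let us explain the mechanism. In a very large box with free boundary conditions, the mean spin of a central cube of side $\ell$ is close to one of the $N$ points of $m\cS_N$. Independent boxes whose central cubes are strongly coupled would thus form a clock model at very low temperature. We show that a coupling of strength $J$ between two such cubes, \emph{at any distance from each other}, is dominated by an increase of $\beta$ of order $J\ell^{2-d}$. For $d\geq3$ this is small. The scheme of trading one coupling for another goes back to Aizenman and Grimmett~\cite{AG}. The new ingredient is Lemma~\ref{l.path}, a triangle inequality for the influence of a coupling on the free energy, whose constant does not depend on the length of the path.

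We next let $N$ diverge. Denote by $\beta_c(\infty)$ the critical point of the $XY$ model. It satisfies $\beta_c(N)\leq\beta_c(\infty)<+\infty$.

\begin{theorem}[Large $N$]\label{t.N}
Let $\beta>\beta_c(\infty)$. There are $c,C,N_0>0$, depending only on $d$ and $\beta$, such that the following holds for all $N\geq N_0$, $R\geq3$, and $a\in\T_N\setminus\{0\}$.
\begin{itemize}[leftmargin=*]
\item[i)] (Lower bound) $F_{N,R}(a)\geq\exp\big(-CN^{\frac d{d-1}}\log N\big)R^{d-1}$.
\item[ii)] (Upper bound) $F_{N,R}(a)\leq\exp\big(-cN^{\frac d{d-1}}\big)R^{d-1}+CR^{d-2}\log^3R$.
\end{itemize}
\end{theorem}

Take $R=\lfloor1/\e\rfloor$ and $N=N_\e\to+\infty$. If $N_\e\leq|\log\e|^s$ with $s<1-\frac1d$, the cost of the boundary condition is $\e^{1-d+o(1)}$, as for an interface. If $N_\e\gg|\log\e|^{1-1/d}$, it is at most $\e^{2-d-o(1)}$, as for a spin wave. For comparison, at zero temperature and in the plane the $XY$ expansion of the energy is recovered for $N_\e\gg1/\e$ and not for $N_\e\ll1/\e$~\cite{COR1,COR2}. A Gaussian approximation of the interaction would suggest the power $N^2$ in Theorem~\ref{t.N}. The power $\frac d{d-1}$ is the one known in physics from the large charge expansion~\cite{HORW}.

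Three questions are left open. We do not show that $I'=I''$. A factor $\log N$ separates the exponents in Theorem~\ref{t.N}. Finally, we do not prove exponential decay of truncated correlations, so the prediction of algebraic decay in~\cite{MS} is not decided here.

\section{Notation and preliminary results}

Distances in $\Z^d$ are measured in the maximum norm. A lattice cube of side $R$ is a translate of $\{1,\dots,R\}^d$. We put $\Lambda_\ell(x):=x+\Lambda_\ell$ and denote by $M_\ell(x)$ the mean of $\sigma$ over $\Lambda_\ell(x)$. Each edge $e=xy$ has a fixed orientation, and $\nabla_ef:=f(y)-f(x)$. The indicator function of a site or of a set is written $\one_x$ or $\one_S$.

On a lattice cube $B$, with $f_B$ the mean of $f$, the Sobolev--Poincar\'e inequality reads $\|f-f_B\|_{\ell^{2d/(d-2)}}\leq C\|\nabla f\|_{\ell^2}$ with $C=C(d)$. By H\"older's inequality,
\begin{equation}\label{e.sob}
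\mean_{\Lambda_\ell(x)}|f-f_B|^2\leq C\ell^{2-d}\sum_{e\subset B}|\nabla_ef|^2\qquad\text{if }\Lambda_\ell(x)\subset B,\ \ell\geq1.
\end{equation}
We also use the isoperimetric inequality in the following form: a function on $B$ which changes value across at most $s$ edges is constant outside a set of at most $Cs^{d/(d-1)}$ sites.

\subsection{Ferromagnets and their twists}
Let $V$ be a finite set. A \emph{ferromagnet} $H$ and a \emph{twist} $H'$ of it are functions on $\T_N^V$ of the form
\[
H(\f)=\sum_jJ_j\cos(p_j\cdot\f),\qquad H'(\f)=\sum_jJ_j\cos(p_j\cdot\f+A_j),
\]
with $J_j\geq0$, $p_j\in\Z^V$, and $A_j\in\R$. A term is \emph{untwisted} if $A_j=0$. Sums, products, and exponentials of ferromagnets are ferromagnets. Let $\la\cdot\ra$ and $\la\cdot\ra'$ be the averages with weights $e^H$ and $e^{H'}$, and set
\[
F:=\log\frac{\sum_\f e^{H}}{\sum_\f e^{H'}},\qquad g(p):=\la\cos(p\cdot\f)\ra,\qquad\Delta(p):=g(p)-\la\cos(p\cdot\f)\ra'.
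\]
The last two quantities depend only on $p$ modulo $N$. For $p=\one_x-\one_y$ we write $g(x,y)$ and $\Delta(x,y)$, or $\Delta(e)$ if $e=xy$.

The next lemma collects consequences of Ginibre's duplication of variables~\cite{Gin}. Item a) is classical~\cite{Gin,MMP}. Item b) is the analogue of an inequality of Regev and Stephens-Davidowitz~\cite{RSD}, and c) is a variant of the inequalities in~\cite{Leb,MMP}. For a related use of positive definiteness see~\cite{vEL}.

\begin{lemma}\label{l.gin}
Let $p,q\in\Z^V$.
\begin{itemize}[leftmargin=*]
\item[a)] We have $g(p)\geq0$ and $\Delta(p)\geq0$. Both $g(p)$ and $F$ are nondecreasing in each $J_j$, and $\partial F/\partial J_j=\Delta(p_j)$ if $A_j=0$.
\item[b)] $g(p+q)\,g(p-q)\geq g(p)^2g(q)^2$. In particular, $g(p\pm q)\geq g(p)^2g(q)^2$.
\item[c)] $|g(p)\Delta(q)-g(q)\Delta(p)|^2\leq\Delta(p+q)\,\Delta(p-q)$.
\item[d)] If $H$ contains an untwisted term $J\cos(p\cdot\f)$ with $J\geq J_0>0$, then $\Delta(kp)\leq K\Delta(p)$ for all $k\in\Z$, where $K=\exp(C(J_0)N\log N)$.
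\end{itemize}
\end{lemma}

\begin{proof}
Consider the group of pairs $(\alpha,\gamma)\in\T_{2N}^V\times\T_{2N}^V$ with $\alpha-\gamma\in\T_N^V$. The map $(\f,\f')=(\alpha-\gamma,\alpha+\gamma)$ is a homomorphism of this group onto $\T_N^V\times\T_N^V$. Hence the product of $\la\cdot\ra$ and $\la\cdot\ra'$ is the image of the probability
\[
W(\alpha,\gamma)\propto\one_{\{\alpha-\gamma\in\T_N^V\}}\prod_j\exp\Big(2J_j\cos\big(p_j\cdot\alpha+\tfrac{A_j}2\big)\cos\big(p_j\cdot\gamma+\tfrac{A_j}2\big)\Big).
\]
Each factor is a positive semidefinite kernel, and by Schur's theorem so is $W$. Thus $(f_1,f_2):=\sum W(\alpha,\gamma)f_1(\alpha)f_2(\gamma)$ satisfies the Cauchy--Schwarz inequality. Let $\|\cdot\|$ be the associated seminorm, and put $s_p(\alpha):=\sin(p\cdot\alpha)$ and $c_p(\alpha):=\cos(p\cdot\alpha)$.

The addition formulas give
\[
\Delta(p)=2\|s_p\|^2,\qquad\partial F/\partial J_j=2\|\sin(p_j\cdot\alpha+A_j/2)\|^2.
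\]
Choosing $H'=H$, they also give $g(p)=\|c_p\|^2$ and $\partial g(p)/\partial J_j=2\|s_ps_{p_j}\|^2$. This proves~a).

Since $\la\sin(p\cdot\f)\ra=0$, the product $g(p)\la\cos(q\cdot\f)\ra'$ is the expectation of
\[
\cos(p\cdot\f-q\cdot\f')=\cos\big((p-q)\cdot\alpha-(p+q)\cdot\gamma\big).
\]
It therefore equals $(c_{p-q},c_{p+q})+(s_{p-q},s_{p+q})$. Exchanging $p$ and $q$ changes only the sign of the second term. Subtracting the two identities we obtain $g(q)\Delta(p)-g(p)\Delta(q)=2(s_{p-q},s_{p+q})$. Adding them for $H'=H$ we obtain $g(p)g(q)=(c_{p-q},c_{p+q})$. The Cauchy--Schwarz inequality now yields c) and b).

For d) we may assume $1\leq k\leq N$. Then $s_{kp}=P(c_p)s_p$ for a polynomial $P$ with $|P|\leq N$ on $[-1,1]$. Consider the matrix $W_0(s,t):=e^{2J_0st}$, indexed by the $N+1$ values of the cosine on $\T_{2N}$. These values are at least $2/N^2$ apart, so by Lagrange interpolation the inverse of their Vandermonde matrix has entries bounded by $N^{2N}$. As a quadratic form, $W_0$ dominates $\sum_{n\leq N}(2J_0)^ns^nt^n/n!$. Its smallest eigenvalue is thus at least $e^{-CN\log N}$, and its largest is at most $(N+1)e^{2J_0}$. It follows that $(K-P(s)P(t))W_0(s,t)$ is positive semidefinite for $K$ as in the statement. The kernel $W$ is the product of $W_0(c_p(\alpha),c_p(\gamma))$ and a positive semidefinite kernel. Schur's theorem gives $\|P(c_p)s_p\|^2\leq K\|s_p\|^2$.
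\end{proof}

Prescribing $\f_x=\xi_x$ amounts to adding $h\cos(\f_x-\xi_x)$ and letting $h\to+\infty$. A model with arbitrary boundary values is therefore a limit of twists of the model with zero boundary values, in which all edge terms are untwisted. Lemma~\ref{l.gin} applies to this situation as well.

\subsection{Known results on the Gibbs states}\label{s.known}
For a finite set $\Lambda\subset\Z^d$ let $\PP^0_{\Lambda,\beta}$ be the measure with weight $\exp(\beta\sum_{e\subset\Lambda}\cos\nabla_e\f)$. Let $\PP^+_{\Lambda,\beta}$ be the measure which also includes the edges leaving $\Lambda$, with $\f=0$ outside. Averages are denoted by $\la\cdot\ra^0_{\Lambda,\beta}$ and $\la\cdot\ra^+_{\Lambda,\beta}$, and we often omit $\beta$. Note that $\PP_\e$ is the free measure on $\Z^d\cap\e^{-1}\Omega$.

By Lemma~\ref{l.gin}\,a), as $\Lambda\uparrow\Z^d$ these measures converge to translation invariant Gibbs states $\PP^0$ and $\PP^+$. We set $m_N(\beta):=\la\cos\f_0\ra^+$, with $N=\infty$ standing for the $XY$ model. We use three standard facts.
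\begin{itemize}[leftmargin=*]
\item If the pressure is differentiable at $\beta$, all translation invariant Gibbs states have the same mean energy per site~\cite{FV}.
\item $m_N(\beta)\geq m_\infty(\beta)$, by Ginibre's inequality on the circle~\cite{Gin} applied to the terms $h\cos(N\f_x)$.
\item (Gaussian domination~\cite{FSS}) If $\mu$ is a limit of Gibbs measures on tori of even side and $(h_e)$ is a finitely supported family in $\R^2\cong\C$, then
\begin{equation}\label{e.gd}
\int\exp\Big(\sum_eh_e\cdot\nabla_e\sigma\Big)\,\mathrm d\mu\leq\exp\Big(\frac1{2\beta}\sum_e|h_e|^2\Big).
\end{equation}
\end{itemize}
The following lemma is essentially contained in~\cite{Pf}. We include its short proof.

\begin{lemma}\label{l.pf}
Let $\beta$ be regular. Then $M_\ell(0)\to m$ in $L^2(\PP^+)$ as $\ell\to+\infty$. Every translation invariant Gibbs state $\mu$ which is invariant under $\f\mapsto\f+\theta_N$ and $\f\mapsto-\f$ is the average of the $N$ rotations of $\PP^+$. This applies to $\PP^0$, and $\la\cos(\f_x-\f_y)\ra^0\geq m^4$ for all $x,y$.
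\end{lemma}

\begin{proof}
Let $g(p):=\la\cos(p\cdot\f)\ra^+$. Freezing the spins outside $\Lambda_r(x)\cup\Lambda_r(y)$ shows that $g(x,y)\leq(\la\cos\f_0\ra^+_{\Lambda_r})^2$ for distant $x,y$. Hence $\limsup_\ell\la|M_\ell(0)|^2\ra^+\leq m^2$. Since $\la M_\ell(0)\ra^+=m$, the first claim follows. By Lemma~\ref{l.gin}\,b) we have $g(x,y)\geq m^4$, and $g(p)>0$ for every finitely supported $p$.

Put $\Delta(p):=g(p)-\int\cos(p\cdot\f)\,\mathrm d\mu$. Apply Lemma~\ref{l.gin} in $\Lambda_R$, average over boundary values sampled from $\mu$, and let $R\to+\infty$. This gives $\Delta\geq0$ and $|g(p)\Delta(q)-g(q)\Delta(p)|^2\leq2\Delta(p-q)$. The two states have the same mean energy, so $\Delta(e)=0$ on every edge. Consequently $\Delta(p)/g(p)$ depends only on $\sum_xp_x$ modulo $N$, and it vanishes when this sum does. Together with the two symmetries, this identifies all Fourier coefficients of $\mu$.
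\end{proof}

\section{Coarse graining for fixed $N$}

In this section we prove Theorem~\ref{t.eps}. We begin with the triangle inequality announced in the introduction. Lemma~\ref{l.gin}\,c) controls the increment of one harmonic along an edge in terms of a higher harmonic. The estimate closes because there are only finitely many of them.

\begin{lemma}\label{l.path}
Consider a ferromagnet and a twist of it. Let $x_0,\dots,x_n\in V$ be such that $g(x_i,x_0)\geq g_0>0$ for all $i$. Assume that each pair $x_{i-1}x_i$ carries an untwisted term $J\cos(\f_{x_i}-\f_{x_{i-1}})$ with $J\geq J_0>0$. Then
\[
\sqrt{\Delta(x_0,x_n)}\leq C(N,J_0,g_0)\sum_{i=1}^n\sqrt{\Delta(x_{i-1},x_i)}.
\]
\end{lemma}

\begin{proof}
Let $p_i:=\one_{x_i}-\one_{x_0}$ and let $G_i$ be the group generated by $p_{i-1}$ and $p_i$ modulo $N$. Its elements are sums of at most $2N$ generators. By Lemma~\ref{l.gin}\,b) we have $g\geq g_1$ on $G_i$, with $g_1=g_1(N,g_0)>0$. Set
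\[
\rho:=\Delta/g\geq\Delta,\qquad r_i:=\max_k\rho(kp_i),\qquad\hat r_i:=\max_{G_i}\rho\geq\max\{r_{i-1},r_i\}.
\]
Let $p=jp_{i-1}+kp_i$ realize $\hat r_i$, and let $q:=(j+k)p_{i-1}$. Then $p-q=k(\one_{x_i}-\one_{x_{i-1}})$ and $p+q\in G_i$. By Lemma~\ref{l.gin}\,c) and d),
\[
\hat r_i\leq\rho(q)+g_1^{-2}\sqrt{\Delta(p-q)\Delta(p+q)}\leq r_{i-1}+g_1^{-2}\sqrt{K\Delta(x_{i-1},x_i)}\,\sqrt{\hat r_i}.
\]
Since $r_{i-1}\leq\sqrt{r_{i-1}}\sqrt{\hat r_i}$, we deduce that
\[
\sqrt{r_i}\leq\sqrt{\hat r_i}\leq\sqrt{r_{i-1}}+g_1^{-2}\sqrt{K\Delta(x_{i-1},x_i)}.
\]
We sum over $i$ and use $r_0=0$ and $\Delta(x_0,x_n)\leq r_n$.
\end{proof}

Averaging over the endpoints gains the inverse of the capacity of a cube.

\begin{lemma}\label{l.cap}
Let $B\subset V$ be a lattice cube. Assume that each edge $e\subset B$ carries an untwisted term $J\cos\nabla_e\f$ with $J\geq J_0>0$, and that $g(z,w)\geq g_0>0$ for all $z,w\in B$. If $\ell\geq1$ and $\Lambda_\ell(x),\Lambda_\ell(y)\subset B$, then
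\[
\mean_{z\in\Lambda_\ell(x),\,w\in\Lambda_\ell(y)}\Delta(z,w)\leq C_0\,\ell^{2-d}\sum_{e\subset B}\Delta(e),\qquad C_0=C_0(d,N,J_0,g_0).
\]
\end{lemma}

\begin{proof}
Give each edge $e\subset B$ the length $\sqrt{\Delta(e)}$, let $f_z(w)$ be the resulting distance from $z$ to $w$, and put $\Sigma:=\sum_{e\subset B}\Delta(e)$. Lemma~\ref{l.path} gives $\Delta(z,w)\leq Cf_z(w)^2$. For $z'\in\Lambda_\ell(x)$ we have
\[
f_z(w)\leq|f_z(w)-(f_z)_B|+|f_z(z')-(f_z)_B|+f_z(z').
\]
Since $|\nabla_ef_z|^2\leq\Delta(e)$, by~\eqref{e.sob} the first two terms have mean square at most $C\ell^{2-d}\Sigma$. For the third, join $z$ to $z'$ by adjusting one coordinate after the other. Such a path has at most $2d\ell$ edges, and each edge is used by at most $(2\ell+1)^{d+1}$ of the $(2\ell+1)^{2d}$ pairs. By the Cauchy--Schwarz inequality, the mean of $f_z(z')^2$ is at most $C\ell^{2-d}\Sigma$ as well.
\end{proof}

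For the rest of this section $\beta$ is regular. For $z,w\in\C$ we define
\[
\Phi(z,w):=|z-w|^2+|z^N-m^N|^2,\qquad\Psi(z,w):=|z+w|^2+|z^N+m^N|^2.
\]
The function $\Phi$ vanishes exactly when $z=w\in m\cS_N$. Expanding the squares, we see that $\Psi(M_\ell(x),M_\ell(y))$ is a ferromagnet and that $\Phi(M_\ell(x),M_\ell(y))$ is a twist of it, with angles $0$ and $\pi$.

\begin{proposition}\label{p.exp}
For every $\lambda>0$ there are integers $1\leq\ell\leq r$ such that for every $L$ there is $L'\geq L$ with the following property. Let $B_i=\Lambda_L(z_i)$, $i=1,\dots,n$, be cubes at mutual distance at least $2$. Let $\Lambda_r(x_i),\Lambda_r(y_i)\subset B_i$ be at distance at least $2$ from each other. Then, for every finite $\Lambda\supset\bigcup_i\Lambda_{L'}(z_i)$,
\[
\Big\la\exp\Big(\lambda\sum_{i=1}^n\Phi\big(M_\ell(x_i),M_\ell(y_i)\big)\Big)\Big\ra^0_\Lambda\leq e^n.
\]
\end{proposition}

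\begin{proof}
\step{1}{Choice of the parameters} Put $\Psi_*:=\Psi(m,m)$. Given a probability $\nu$ on the closed unit disc, let $z,w$ be independent with law $\nu$ and set
\[
G_J(\nu):=\log\frac{\EE\exp\big(J\re(z\bar w)+\lambda\Psi(z,w)\big)}{\EE\exp\big(J\re(z\bar w)+\lambda\Phi(z,w)\big)}.
\]
If $\nu$ is uniform on $m'\cS_N$ with $m'>0$, then $G_J(\nu)\to\lambda(\Psi-\Phi)(m',m')$ as $J\to+\infty$. This limit tends to $\lambda\Psi_*$ as $m'\to m$. We can thus fix a regular $\beta'<\beta$ and $J>0$ such that $G_J(\nu)>\lambda\Psi_*-\frac12$ for $m'=m_N(\beta')$. Let $C_0$ be the constant of Lemma~\ref{l.cap} for $J_0=\beta'$ and $g_0=(m')^4/2$.

By Lemma~\ref{l.pf} we can choose first $\ell$ and then $r$ so large that
\begin{equation}\label{e.choice}
C_0J\ell^{2-d}\leq\beta-\beta',\qquad G_J(\nu^0)>\lambda\Psi_*-\tfrac12,\qquad\log\iint e^{\lambda\Psi}\,\mathrm d\nu^+\mathrm d\nu^+<\lambda\Psi_*+\tfrac12.
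\end{equation}
Here $\nu^0$ and $\nu^+$ are the laws of $M_\ell(0)$ under $\PP^0_{\Lambda_r,\beta'}$ and $\PP^+_{\Lambda_r,\beta}$. Given $L$, the same lemma provides $L'$ such that $\la\cos(\f_z-\f_w)\ra^0_{\Lambda_{L'},\beta'}\geq g_0$ for all $z,w\in\Lambda_L$.

\step{2}{Trading the couplings} Write $\Phi_i$ and $\Psi_i$ for the values of $\Phi$ and $\Psi$ at $(M_\ell(x_i),M_\ell(y_i))$. For $t\in[0,1]$ consider the ferromagnet
\[
H_t:=\big(\beta-t(\beta-\beta')\big)\sum_{e\subset\Lambda}\cos\nabla_e\f+tJ\sum_i\re\big(M_\ell(x_i)\overline{M_\ell(y_i)}\big)+\lambda\sum_i\Psi_i.
\]
Twist it by replacing each $\Psi_i$ with $\Phi_i$, and let $F(t)$ be the corresponding quantity $F$. The couplings of $H_t$ are at least those of the free model on $\Lambda_{L'}(z_i)$ at $\beta'$. Hence $g(z,w)\geq g_0$ for $z,w\in B_i$, and Lemma~\ref{l.cap} applies in each of the disjoint cubes $B_i$. By~\eqref{e.choice},
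\[
\frac{\mathrm dF}{\mathrm dt}=-(\beta-\beta')\sum_{e\subset\Lambda}\Delta(e)+J\sum_i\ \mean_{z\in\Lambda_\ell(x_i),\,w\in\Lambda_\ell(y_i)}\Delta(z,w)\leq0.
\]
At $t=1$ we delete from the first sum in $H_1$ all edges not contained in one of the $2n$ cubes $\Lambda_r(x_i)$, $\Lambda_r(y_i)$. This does not increase $F$, and both partition functions now factorize over $i$. Therefore
\[
F(0)\geq F(1)\geq nG_J(\nu^0)\geq n\big(\lambda\Psi_*-\tfrac12\big).
\]

\step{3}{Conclusion} By the definition of $F(0)$,
\[
\big\la e^{\lambda\sum_i\Phi_i}\big\ra^0_\Lambda=e^{-F(0)}\big\la e^{\lambda\sum_i\Psi_i}\big\ra^0_\Lambda.
\]
The function $e^{\lambda\sum_i\Psi_i}$ is a ferromagnet. Its average can only increase if we prescribe $\f=0$ outside the $2n$ cubes, which makes them independent. By~\eqref{e.choice} this average is at most $\exp(n(\lambda\Psi_*+\frac12))$, and the claim follows.
\end{proof}

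We deduce a Peierls estimate in the spirit of~\cite{Pis}. Given $L$ and $j\in\Z^d$, let $b_j$ be the mean of $\sigma$ over the block $D_j:=Lj+\{0,\dots,L-1\}^d$. Given $\delta>0$, we call $j$ \emph{good} if there is $\zeta\in\cS_N$ with $|b_{j'}-m\zeta|\leq\delta$ for all $j'\in\Lambda_1(j)$. Otherwise $j$ is \emph{bad}.

\begin{lemma}\label{l.peierls}
For all $\delta,\eta\in(0,1)$ there are $L$ and $L'\geq3L$ such that
\[
\PP^0_\Lambda(\text{all }j\in S\text{ are bad})\leq\eta^{|S|}
\]
for all finite sets $S\subset\Z^d$ and $\Lambda\supset\bigcup_{j\in S}\Lambda_{L'}(Lj)$.
\end{lemma}

\begin{proof}
Let $\hat D_j:=\bigcup_{j'\in\Lambda_1(j)}D_{j'}$ and let $Y_j$ be the mean of $\Phi(M_\ell(x),M_\ell(y))$ over $x,y\in\hat D_j$. If $Y_j\leq\kappa$, then some $x$ satisfies
\[
|M_\ell(x)^N-m^N|^2+\mean_{y\in\hat D_j}|M_\ell(x)-M_\ell(y)|^2\leq\kappa.
\]
For $\kappa=\kappa(d,N,m,\delta)$ small, there is then $\zeta\in\cS_N$ such that the mean of $M_\ell$ over each block $D_{j'}\subset\hat D_j$ is within $\delta/2$ of $m\zeta$. This mean differs from $b_{j'}$ by at most $C\ell/L$.

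Choose $\lambda$ with $e^{2-\lambda\kappa}\leq\eta^{7^d}$, and take $\ell,r$ from Proposition~\ref{p.exp}. Choose $L>r$ so large that $C\ell/L\leq\delta/2$ and that the pairs $x,y$ at distance less than $2r+2$ contribute at most $1/\lambda$ to $Y_j$. Then $Y_j>\kappa$ for every bad $j$. Let $L'$ be given by Proposition~\ref{p.exp} for $3L$ in place of $L$.

There is $S'\subset S$ with $|S'|\geq7^{-d}|S|$ whose elements are congruent modulo $7$. We use Jensen's inequality for the average over the remaining pairs $x,y$, and then Proposition~\ref{p.exp} for the cubes $\Lambda_{3L}(Lj)$, $j\in S'$. This gives $\la\exp(\lambda\sum_{j\in S'}Y_j)\ra^0_\Lambda\leq e^{2|S'|}$. Markov's inequality concludes the proof.
\end{proof}

The passage from a Peierls estimate to bounds of surface order follows the lines of~\cite{Pis,BIV}. We call a lattice cube $Q$ of side $R$ \emph{$\delta$-ordered} if there is $\zeta\in\cS_N$ such that
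\[
\Big|\sum_{x\in Q'}(\sigma_x-m\zeta)\Big|\leq\delta R^d\qquad\text{for every lattice cube }Q'\subset Q.
\]

\begin{proposition}\label{p.cube}
For every $\delta\in(0,1)$ there are $c_\delta>0$ and $R_\delta$ such that, for every finite $\Lambda$ and all disjoint lattice cubes $Q_1,\dots,Q_n\subset\Lambda$ of side $R\geq R_\delta$,
\[
\PP^0_\Lambda(\text{no }Q_i\text{ is }\delta\text{-ordered})\leq\exp(-c_\delta\,nR^{d-1}).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l.peierls} with a precision smaller than $\delta/4$ and than $m\sin(\pi/N)$, and with $\eta$ to be chosen. Let the label $\psi_j\in\T_N$ minimize $|b_j-me^{\iota\psi_j}|$. A good index has the same label as all its neighbors.

\step{1}{Geometry of the bad set} Let $Q$ be one of the cubes. The set of $j$ with $\Lambda_{L'}(Lj)\subset Q$ contains a lattice cube $\tilde Q$ of side $k:=\lfloor(R-2L')/L\rfloor$. We split the bad indices of $\tilde Q$ into clusters $\gamma$, declaring two indices adjacent if they are at distance $1$ in the maximum norm.

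All bad corners of a plaquette belong to the same cluster. Hence the restriction of $\nabla\psi$ to the edges contained in $\gamma$ has zero circulation around every plaquette, and it is the gradient of some $\psi^\gamma\colon\tilde Q\to\T_N$. The function $\psi-\sum_\gamma\psi^\gamma$ is constant, and $\psi^\gamma$ changes value across at most $d|\gamma|$ edges. Put
\[
w(\gamma):=k^{-1}\min\big\{|\gamma|^{\frac d{d-1}},k^d\big\}\leq\min\big\{|\gamma|,|\gamma|^2/k\big\}.
\]
By the isoperimetric inequality, all but at most $Ck\sum_\gamma w(\gamma)$ indices of $\tilde Q$ are good and have a common label. Up to $CL'R^{d-1}$ sites, each cube $Q'\subset Q$ is a union of blocks $D_j$ with $j\in\tilde Q$. So if $R$ is large and $Q$ is not $\delta$-ordered, then $\sum_\gamma w(\gamma)\geq c_1\delta k^{d-1}$ with $c_1=c_1(d)>0$.

\step{2}{Exponential moment} Let $X$ be the sum of $w(\gamma)$ over the clusters of all the $\tilde Q_i$. Expand $e^X=\prod_\gamma(1+(e^{w(\gamma)}-1))$ as a sum over families of clusters. By Lemma~\ref{l.peierls}, a given family of disjoint sets is bad with probability at most $\prod\eta^{|\gamma|}$. A given index belongs to at most $C^s$ connected sets of size $s$. Thus, for $\eta$ small,
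\[
\la e^X\ra^0_\Lambda\leq\exp\Big(nk^d\sum_{s\geq1}(C\eta)^s\,e^s\,\frac{s^2}k\Big)\leq\exp\big(C'\eta\,nk^{d-1}\big),
\]
with $C'=C'(d)$. We choose $\eta$ with $C'\eta\leq c_1\delta/2$ and apply Markov's inequality.
\end{proof}

We are ready to prove the lower bound and then the upper bound in Theorem~\ref{t.eps}.

\begin{proof}[Proof of Theorem~\ref{t.eps}\,i) and ii)]
Let $I'(v)<+\infty$. Call an open cube in $\Omega$, with sides parallel to the axes, \emph{$\delta$-mixed} if the mean of $v$ over it is at distance more than $2\delta$ from $m\cS_N$. Consider $n$ disjoint $\delta$-mixed cubes of side $\rho$. The functions in $\mathcal X$ for which these cubes are $\delta$-mixed form an open neighborhood of $v$. For small $\e$, a spin field in this neighborhood is not $\delta$-ordered in any of $n$ fixed disjoint lattice cubes of side $\lfloor\rho/\e\rfloor-1$. Proposition~\ref{p.cube} yields
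\begin{equation}\label{e.count}
c_\delta\,n\rho^{d-1}\leq I'(v).
\end{equation}
In particular, for each $\delta$ the $\delta$-mixed cubes of the grid of mesh $\rho$ have total volume $O(\rho)$. By Lebesgue's theorem, $v=mu$ with $u\in\cS_N$ almost everywhere.

On each grid cube contained in $\Omega$, let $u_\rho$ be a most frequent value of $u$. Then $u_\rho\to u$ in $L^1_{\rm loc}(\Omega)$. Fix $\delta:=2^{-d-3}m(1-\cos\theta_N)$. If a cube of side $2\rho$ made of grid cubes is not $\delta$-mixed, then $u$ is constant on it outside a fraction $2^{-d-2}$ of its volume, so $u_\rho$ is constant on it. The cubes of side $2\rho$ split into $2^d$ families of disjoint cubes. By~\eqref{e.count}, $|\mathrm Du_\rho|(\Omega')\leq CI'(v)/c_\delta$ for every open $\Omega'\Subset\Omega$ and $\rho$ small. Lower semicontinuity gives $u\in BV(\Omega;\cS_N)$ and $E_N(u)\leq C|\mathrm Du|(\Omega)\leq CI'(v)/c_\delta$.
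\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.eps}\,iii)]
Since $\Omega$ is connected, i) and ii) show that $I'>0$ away from the $N$ constants in $m\cS_N$. By compactness of $\mathcal X$ and rotation invariance, $\liminf_\e\PP_\e(U_0)\geq1/N$ for every open neighborhood $U_0$ of the constant $m$.

Let $U$ be an open neighborhood of $mu$, and let $u_\e=\exp(\iota\psi_\e)$ be given by Theorem~\ref{t.old}. As $u_\e\to u$ in $L^1$, we can choose $U_0$ invariant under complex conjugation and such that $u_\e U_0\subset U$ for small $\e$. Conditionally on $U_0$, each $\sin\nabla_e\f$ has mean zero. The substitution $\f\mapsto\f+\psi_\e$ and Jensen's inequality give
\[
\log\frac{\PP_\e(U)}{\PP_\e(U_0)}\geq\beta\sum_e\EE_\e\big[\cos\nabla_e(\f+\psi_\e)-\cos\nabla_e\f\,\big|\,U_0\big]\geq-\beta\sum_e(1-\cos\nabla_e\psi_\e).
\]
The right-hand side equals $-\frac\beta2\e^{-d}E^N_\e(u_\e)$. We multiply by $-\e^{d-1}$ and let $\e\to0$.
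\end{proof}

\section{The cost of an interface for large $N$}

In this section we prove Theorem~\ref{t.N}. We fix $\beta_c(\infty)<\beta_0<\beta$. Constants depend on $d$, $\beta_0$, and $\beta$, but never on $N$. The lower bound rests on an estimate for the high harmonics of a single spin.

\begin{lemma}\label{l.harm}
Let $N\geq2$ and let $\beta_1\in[\beta_0,\beta]$ be regular for the $N$-clock model. Then
\[
\la\cos(k\f_0)\ra^+_{\beta_1}\geq\exp\big(-Ck^{\frac d{d-1}}\log k\big)\qquad\text{for all }k\geq2.
\]
\end{lemma}

\begin{proof}
Here $m=m_N(\beta_1)\geq m_\infty(\beta_0)>0$. Put $\mathcal E(p):=-\log\la\cos(p\cdot\f)\ra^+\geq0$. By Lemma~\ref{l.gin}\,b),
\begin{equation}\label{e.par}
\mathcal E(p+q)+\mathcal E(p-q)\leq2\mathcal E(p)+2\mathcal E(q).
\end{equation}
We think of $p$ as a configuration of charges, and we spread the charge $k$ over a cube $\Lambda_r$. Write $M:=M_r(0)$.

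\step{1}{Moments of the mean spin} Let $R\geq r$. By~\eqref{e.sob} and duality, $M-M_R(0)=\sum_eh_e\nabla_e\sigma$ for real coefficients with $\sum_eh_e^2\leq Cr^{2-d}$. By~\eqref{e.gd}, a limit $\mu$ of torus measures satisfies $\mu(|M-M_R(0)|>s)\leq4\exp(-cs^2r^{d-2})$. By Lemma~\ref{l.pf} the same bound holds for $\PP^+$, and letting $R\to+\infty$ gives
\[
\PP^+(|M-m|>s)\leq4\exp(-cs^2r^{d-2}).
\]
The variable $Y:=|M|^2-m^2$ satisfies $|Y|\leq2|M-m|$ and $\la Y\ra^+=\la|M-m|^2\ra^+\leq Cr^{2-d}$. The usual bound on the Laplace transform of a sub-Gaussian variable yields
\begin{equation}\label{e.mom}
\la|M|^k\ra^+\leq m^k\big\la e^{kY/(2m^2)}\big\ra^+\leq m^k\exp(Ck^2r^{2-d}).
\end{equation}

\step{2}{Scattered charges} Let $p_k:=\one_{x_1}+\dots+\one_{x_k}$, where the $x_i$ are independent and uniform in $\Lambda_r$. Set $a_k:=\EE\,\mathcal E(p_k)+k\log m$, so that $a_1=0$. Let $k=i+j$ with $i,j\geq1$, and let $p'_j$ be a copy of $p_j$ independent of $p_i$. By Jensen's inequality and~\eqref{e.mom},
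\[
\EE\,\mathcal E(p_i-p'_j)\geq-\log\la\re(M^i\bar M^j)\ra^+\geq-k\log m-Ck^2r^{2-d}.
\]
Then~\eqref{e.par} gives $a_k\leq2a_i+2a_j+Ck^2r^{2-d}$. Thus $A_n:=\max_{k\leq2^n}a_k$ satisfies $A_n\leq4A_{n-1}+C4^nr^{2-d}$, and so $A_n\leq Cn4^nr^{2-d}$. Hence some realization of $p_k$ has
\[
\mathcal E(p_k)\leq Ck+Ck^2r^{2-d}\log k.
\]

\step{3}{Moving the charges to the origin} Take a spanning tree of $\Lambda_r$ in which every site is at most $dr$ steps from the origin. Then $(k\one_0-p_k)\cdot\f=\sum_e\pm j_e\nabla_e\f$, where $e$ runs over the tree, $0\leq j_e\leq k$, and $\sum_ej_e\leq dkr$. Deleting all other edges can only increase $\mathcal E$, and it makes the variables $\nabla_e\f$ independent and symmetric. For a single edge and $1\leq j\leq k$, expanding the exponential gives
\[
\la\cos(j\nabla_e\f)\ra\geq e^{-\beta_1}\frac{(\beta_1/2)^j}{j!}\geq(c/k)^j.
\]
Therefore $\mathcal E(k\one_0-p_k)\leq Ckr\log k$. By~\eqref{e.par}, $\mathcal E(k\one_0)\leq C(kr+k^2r^{2-d})\log k$. We choose $r=\lceil k^{1/(d-1)}\rceil$.
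\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.N}\,i)]
\step{1}{Reduction to an even number of states} Adding the untwisted terms $h\cos(N\f_x)$ to the $2N$-clock model and letting $h\to+\infty$ produces the $N$-clock model. Hence $F_{N,R}(a)\geq F_{2N,R}(a)$ by Lemma~\ref{l.gin}\,a).

\step{2}{Reduction to the smallest angle} By symmetry we may assume $0<a\leq\pi$. Put $b:=\pi/N$ and $t:=(a+b)/2$, so that $b<t<\pi$. The reflection $\f\mapsto2t-\f$ preserves $\T_{2N}$. Write
\[
\cos(\f_x-\f_y)=\cos(\f_x-t)\cos(\f_y-t)+\sin(\f_x-t)\sin(\f_y-t)
\]
and fix the values of all the $\cos(\f_x-t)$. The sum over the signs of the sines is an Ising partition function with nonnegative couplings. For the boundary angle $b$ all its boundary terms have the same sign. Passing from $b$ to $a$ only reverses the sign of the upper ones. Expanding the exponentials shows that this cannot increase the sum. Thus $F_{2N,R}(a)\geq F_{2N,R}(b)$.

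\step{3}{Differentiation in $\beta$} We adapt the argument of Lebowitz and Pfister~\cite{LP} to the variables $\cos(N\f_x)=\pm1$ of the $2N$-clock model. Choose $\beta_1\in[\beta_0,\frac{\beta_0+\beta}2]$ regular for this model. Consider the boundary values $0$ and their twist by $b$, at an inverse temperature $s\in[\beta_1,\beta]$. By monotonicity and Lemma~\ref{l.harm},
\[
g(N\one_x)\geq g_*:=\exp\big(-CN^{\frac d{d-1}}\log N\big)\qquad\text{for all }x.
\]
The function $\rho(x):=\Delta(N\one_x)/g(N\one_x)$ equals $0$ on the boundary sites below $\Lambda_R$ and $2$ on those above it. For an edge $e=xy$, the vectors $N(\one_x+\one_y)$ and $N(\one_x-\one_y)$ agree modulo $2N$. So Lemma~\ref{l.gin}\,c) and d) give $|\nabla_e\rho|\leq Kg_*^{-2}\Delta(e)$, with $K\leq e^{CN\log N}$. Summing along the vertical lines, we find
\[
\frac{\mathrm d}{\mathrm ds}F_{2N,R}(b)=\sum_e\Delta(e)\geq2K^{-1}g_*^2\,(2R+1)^{d-1}.
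\]
We integrate over $[\beta_1,\beta]$ and use that $F_{2N,R}(b)\geq0$ at $\beta_1$.
\end{proof}

For the upper bound we write the model as a mixture of models with an exact continuous symmetry on most of the lattice. The argument works for every $\beta>0$.

\begin{proof}[Proof of Theorem~\ref{t.N}\,ii)]
We regard $a$ as a number in $(0,2\pi)$ and put $f_0:=a\one_{\{x_d>0\}}$. All edges below are those that meet $\Lambda_R$.

\step{1}{A hidden symmetry} For a family $n=(n_e)$ of nonnegative integers and $f\colon\Z^d\to\R$, set
\[
Z_n(f):=\sum_{\f\in\T_N^{\Lambda_R}}\prod_e\big(2+\cos\nabla_e(\f+f)\big)^{n_e},
\]
with $\f=0$ outside $\Lambda_R$. Let $n$ have a law proportional to $Z_n(0)\prod_e\beta^{n_e}/n_e!$. Expanding $e^{\beta(2+\cos)}$ and using Jensen's inequality, we get
\begin{equation}\label{e.ann}
F_{N,R}(a)=-\log\EE\frac{Z_n(f_0)}{Z_n(0)}\leq\EE\log\frac{Z_n(0)}{Z_n(f_0)}.
\end{equation}
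The law of $n$ is a mixture over $\f$ of product Poisson laws with means at most $3\beta$.

For $S\subset\Lambda_R$ let $n(\partial S)$ be the sum of $n_e$ over the edges with exactly one endpoint in $S$. The function $t\mapsto Z_n(f+t\one_S)$ is a trigonometric polynomial of degree at most $n(\partial S)$, and it has period $2\pi/N$. Hence
\begin{equation}\label{e.sym}
Z_n(f+t\one_S)=Z_n(f)\quad\text{for all }t\in\R\qquad\text{if }n(\partial S)<N.
\end{equation}

\step{2}{Covering by light sets} Let $r,T\geq1$ be integers with $r+T\leq R$ and $r\leq\kappa N^{1/(d-1)}$, where $\kappa$ is defined by $6\beta d(3\kappa)^{d-1}=\frac14$. For $x=(x',x_d)$ put
\[
w(x):=\max\big\{0,\min\{T,R-r-|x'|_\infty\}\big\},\qquad D:=\{x:|x_d|<w(x)\}.
\]
Note that $\Lambda_r(x)\subset\Lambda_R$ for $x\in D$. Call $S\subset\Lambda_R$ \emph{light} if it has diameter at most $2r$ and $n(\partial S)<N$. Call $x\in D$ \emph{heavy} if none of the cubes $\Lambda_j(x)$, $1\leq j\leq r$, is light. These cubes have disjoint edge boundaries. Given $\f$, the numbers $n(\partial\Lambda_j(x))$ are thus independent Poisson variables with means at most $N/4$. Each is at least $N$ with probability at most $e^{(e-1)N/4-N}\leq e^{-N/2}$. So $x$ is heavy with probability at most $e^{-Nr/2}$.

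Let $n'$ be obtained from $n$ by setting to zero the entries of the edges that meet a heavy site. Since $1\leq2+\cos\leq3$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e.heavy}
\EE\Big|\log\frac{Z_n(0)}{Z_n(f_0)}-\log\frac{Z_{n'}(0)}{Z_{n'}(f_0)}\Big|\leq(\log3)\,\EE\sum_e(n_e-n'_e)\leq CTR^{d-1}e^{-Nr/4}.
\end{equation}

Every site of $D$ lies in a set which is light for $n'$. Among the covers of $D$ by such sets, choose one with the smallest sum of cardinalities. We claim that its members are disjoint. Indeed, any two of them satisfy the standard inequality for cuts
\[
n'(\partial(S\setminus S'))+n'(\partial(S'\setminus S))\leq n'(\partial S)+n'(\partial S')<2N.
\]
So one of the two differences is light, and if $S\cap S'\neq\emptyset$ we could use it to make the cover smaller.

\step{3}{A spin wave} Let $\chi(x):=\frac a2(1+x_d/w(x))$ on $D$ and $\chi:=f_0$ elsewhere. Pick a point $x_S$ in each member $S$ of the cover. Define $f:=\chi(x_S)$ on $S$, and $f:=\chi=f_0$ on the sites that are not covered.

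Inside $\Lambda_R$ we may change $f_0$ by elements of $\T_N$ without affecting $Z_{n'}$. We use this to set it to zero on the covered sites, and then we apply~\eqref{e.sym} to each $S$. This shows that $Z_{n'}(f_0)=Z_{n'}(f)$. Jensen's inequality and a Taylor expansion of $\log(2+\cos)$ give
\begin{equation}\label{e.wave}
\log\frac{Z_{n'}(0)}{Z_{n'}(f)}\leq C\sum_en_e|\nabla_ef|^2,
\end{equation}
because the linear terms vanish by the symmetry $\f\mapsto-\f$.

For $e=xy$, the increment $\nabla_ef$ is the difference of the values of $\chi$ at two points within distance $3r$ of $x$. Since $w$ is $1$-Lipschitz, this increment vanishes if $|x_d|>w(x)+6r$, and in any case $|\nabla_ef|\leq Cr/(r+w(x))$. These bounds are deterministic. The mean of the right-hand side of~\eqref{e.wave} is thus at most
\[
C\sum_{|x'|_\infty\leq R+1}\frac{r^2}{r+w(x',0)}\leq Cr^2\Big(\frac{R^{d-1}}T+R^{d-2}\log R\Big).
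\]

\step{4}{Choice of $r$ and $T$} Let $N_0\geq16$ satisfy $\kappa N_0^{1/(d-1)}\geq1$. We take
\[
r:=\big\lfloor\min\{\kappa N^{1/(d-1)},\log R\}\big\rfloor,\qquad T:=\min\big\{\lceil e^{Nr/8}\rceil,R-r\big\}.
\]
Since $R-r\geq R/2$, from~\eqref{e.ann}, \eqref{e.heavy}, and Step 3 we obtain
\[
F_{N,R}(a)\leq Cr^2e^{-Nr/8}R^{d-1}+CR^{d-2}\log^3R.
\]
If $r=\lfloor\log R\rfloor$, then $e^{-Nr/8}\leq1/R$ and the first term is absorbed by the second. Otherwise $r=\lfloor\kappa N^{1/(d-1)}\rfloor$, and $Cr^2e^{-Nr/8}\leq\exp(-cN^{d/(d-1)})$ once $N_0$ is large enough.
\end{proof}

\section{Boundary conditions and thin domains}

It remains to prove Theorem~\ref{t.slab}. By Lemma~\ref{l.gin}\,a), both $F_{N,R}(a)$ and the two-point function are nondecreasing in $\beta$. We may therefore lower $\beta$ and assume that it is regular.

\begin{proof}[Proof of Theorem~\ref{t.slab}\,i)]
Let $Q^\pm:=\Lambda_R(\pm(2R+1)e_d)$ and $\Lambda:=Q^-\cup\Lambda_R\cup Q^+$, and let $M^\pm$ be the mean of $\sigma$ over $Q^\pm$. For $t>0$, add the field $t\re(M^++M^-)$ to the free model on $\Lambda$ and twist it by the angle $a$ on $Q^+$. Letting the field tend to infinity and adding the lateral boundary terms leads to $Z^0_R/Z^a_R$. By Lemma~\ref{l.gin}\,a),
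\begin{equation}\label{e.field}
F_{N,R}(a)\geq\log\big\la e^{t\re(M^++M^-)}\big\ra^0_\Lambda-\log\big\la e^{t\re(e^{-\iota a}M^++M^-)}\big\ra^0_\Lambda.
\end{equation}

Consider the five cubes $\Lambda_R(ke_d)$ with $k\in\{0,\pm R,\pm(2R+1)\}$. Consecutive ones share a lattice cube of side $R$. If they are all $\delta$-ordered and $\delta$ is small, they have the same $\zeta$. By Proposition~\ref{p.cube}, outside an event of probability $5\exp(-c_\delta R^{d-1})$ both $M^+$ and $M^-$ are within $\delta$ of a common point $m\zeta$. By symmetry, for large $R$ this happens with $\zeta=1$ with probability at least $\frac1{2N}$. Taking $t=c_\delta R^{d-1}/2$ in~\eqref{e.field}, we get
\[
F_{N,R}(a)\geq2t(m-\delta)-\log(2N)-t\big(m|1+e^{\iota a}|+2\delta\big)-\log6.
\]
Since $|1+e^{\iota a}|<2$, the claim follows for $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.slab}\,ii)]
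Take $L,L'$ from Lemma~\ref{l.peierls}, with $\delta$ and $\eta$ small, and put $T:=L'$. It suffices to consider $n\geq L'$. The indices $j$ with $\Lambda_{L'}(Lj)\subset S_n$ form a two-dimensional square $\tilde S$. In this square we define labels, clusters, and the functions $\psi^\gamma$ as in the proof of Proposition~\ref{p.cube}.

Let $j,j'\in\tilde S$. If both are at distance more than $|\gamma|$ from a cluster $\gamma$, they can be joined in $\tilde S$ avoiding the smallest rectangle that contains $\gamma$, and so $\psi^\gamma_j=\psi^\gamma_{j'}$. Hence $j$ and $j'$ are good and have the same label, unless some cluster $\gamma$ comes within distance $|\gamma|$ of one of them. This has probability at most $\sum_{s\geq1}Cs^2(C\eta)^s\leq C\eta$. For $\delta$ and $\eta$ small we conclude that $\la\re(b_j\bar b_{j'})\ra^0_{S_n}\geq m^2/2$. In particular, $g(x',y')\geq m^2/2$ for some $x'\in D_j$ and $y'\in D_{j'}$, where $g$ refers to $\PP^0_{S_n}$.

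Given $x,y\in S_n$, choose $j,j'\in\tilde S$ such that $D_j$ and $D_{j'}$ lie within distance $3L'$ of $x$ and $y$, respectively. Keeping only the edges of a shortest path shows that $g(x,x')$ and $g(y',y)$ are bounded below independently of $n$, $x$, and $y$. Two applications of Lemma~\ref{l.gin}\,b) give $g(x,y)\geq c$.
\end{proof}

\end{document}
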